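\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\epso}{\overset{\circ}{\varepsilon}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Galerkin Eigenvector Approximations\\ via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\parbox[t]{4.4in}{Why should a Galerkin eigenvector lie so near the
projection of the exact one? Once the Galerkin invariant subspace is
factored out, the discrete resolvent has no pole near the exact
eigenvalue, and the maximum principle bounds it there. This observation
gives a short, self-contained proof of Beattie's eigenvector estimate for
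nonselfadjoint Petrov-Galerkin methods. One argument covers bounded and
unbounded operators, the energy norm and the underlying Hilbert space
norm, and defective eigenvalues. It uses no spectral projections, contour
integrals, or theory of Sylvester equations, and it needs only one of the
two original convergence hypotheses.}
\end{center}

\section{Introduction}
Let $A$ be a linear operator in a Hilbert space, and suppose that the problem
\begin{equation}
 Au=\lambda u,\qquad u\neq 0,
\end{equation}
is discretized by a Galerkin method with trial subspace $\cS_{1,h}$. The
method supplies a projection $Q_h$ onto $\cS_{1,h}$, and an approximation
$\cU_h$ to the invariant subspace $\cU$ belonging to $\lambda$. The main
theorem of Beattie \cite{Beattie} says that for every unit vector
$u\in\cU$,
\begin{equation}\label{intro}
 \mathrm{dist}(Q_hu,\cU_h)\leq c\,\varepsilon(h)\,\delta(\cU,\cS_{1,h}).
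\end{equation}
Here $\delta(\cU,\cS_{1,h})$ is the error of best approximation, and
$\varepsilon(h)$ is an explicit factor that often tends to zero. The
theorem comes in three forms: Theorems 4.1, 5.1, and 6.1 of \cite{Beattie}.

We derive all three from one inequality for the discrete operator $A_h$:
\[
 \mathrm{dist}(x,\cU_h)\leq K\,\mathrm{dist}\big((A_h-z)x,\,\cU_h\big),
 \qquad x\in\cS_{1,h}.
\]
For $z$ on a circle around $\lambda$ this follows from the triangle
inequality. The maximum principle carries it to $z=\lambda$. Taking
$x=Q_hu$ then gives (\ref{intro}) for an eigenvector, and repeating that
step gives it for a generalized eigenvector.

Sections 2 and 3 fix the setting, which is that of \cite{Beattie}. The
argument is in Section 4, followed by a discussion of its sources.
Section 5 obtains the three forms of the theorem by substitution.

\section{Setting of the Problem}
\subsection{Forms and operators}
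Let $\cH$ be a complex Hilbert space. Let $a$ be a densely defined, closed,
sectorial form in $\cH$, conjugate linear in its first argument, with
$\mathrm{Re}\,a(v,v)\geq\alpha\|v\|_\cH^2$ for some $\alpha>0$. Its domain
$\cV$ is given a Hilbert norm equivalent to $(\mathrm{Re}\,a(v,v))^{1/2}$.
Denote by $A$ the closed operator in $\cH$ associated with $a$
(\cite{Kato}, Chapter VI). Thus $Dom(A)\subset\cV$,
\[
 a(w,v)=\langle w,Av\rangle_\cH\qquad(w\in\cV,\ v\in Dom(A)),
\]
and $T=A^{-1}$ is bounded from $\cH$ into $\cV$. We regard $T$ as a bounded
operator on $\cV$. Resolvent sets are denoted by $\rho(\cdot)$.

\subsection{The gap}
Let $\cW$ be $\cH$ or $\cV$, with norm $\|\cdot\|$. For subspaces
${\mathcal M},{\mathcal N}$ and operators $L',L$ in $\cW$, the one-sided
gaps are
\begin{align*}
 \delta_\cW({\mathcal M},{\mathcal N})
 &=\sup_{0\neq x\in{\mathcal M}}\ \inf_{y\in{\mathcal N}}
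   \frac{\|x-y\|}{\|x\|},\\
 \delta_\cW(L',L)
 &=\sup_{0\neq x\in Dom(L')}\ \inf_{y\in Dom(L)}
   \frac{\|x-y\|+\|L'x-Ly\|}{\|x\|+\|L'x\|}.
\end{align*}

\subsection{The eigenvalue problem}
Fix an isolated eigenvalue $\lambda\neq0$ of $A$ with finite algebraic
multiplicity and ascent $r$, and put $\cU=Ker[(A-\lambda)^r]$. Let
$\Gamma\subset\rho(A)$ be a circle with center $\lambda$ that separates
$\lambda$ from $0$ and from the rest of the spectrum.

Put $\mu=1/\lambda$. The subspace $\cU$ is invariant under $T$, and
$(T-\mu)^r=(-\mu T)^r(A-\lambda)^r=0$ on $\cU$. If $1/z\in\rho(A)$, then
$T-z$ has the inverse $-z^{-1}-z^{-2}(A-z^{-1})^{-1}$, which is bounded on
$\cV$. So $\mu$ is an isolated eigenvalue of $T$, and we choose a circle
$\Sigma\subset\rho(T)$ with center $\mu$ in the same way.

\section{The Galerkin Method}
\subsection{Discretization and projections}
The trial and test subspaces $\cS_{1,h},\cS_{2,h}\subset\cV$ have the same
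finite dimension. Both $a$ and $\langle\cdot,\cdot\rangle_\cH$ are assumed
nondegenerate on $\cS_{2,h}\times\cS_{1,h}$; these are the discrete inf-sup
conditions of \cite{Beattie}. Projections $P_h$ and $Q_h$ onto $\cS_{1,h}$
are then determined by
\[
 a(w,P_hv)=a(w,v),\qquad
 \langle w,Q_hf\rangle_\cH=\langle w,f\rangle_\cH
 \qquad(w\in\cS_{2,h}).
\]
For any $v\in\cV$, the expression $Q_hAv$ means the vector in $\cS_{1,h}$
with $\langle w,Q_hAv\rangle_\cH=a(w,v)$ for all $w\in\cS_{2,h}$. The
discrete operators act on $\cS_{1,h}$:
\[
 A_h=Q_hA|_{\cS_{1,h}},\qquad T_h=P_hT|_{\cS_{1,h}}.
\]
In this notation the definition of $P_h$ reads
\begin{equation}\label{AP}
 A_hP_h=Q_hA\quad\mbox{on }\cV.
\end{equation}

\subsection{Convergence}
To treat both norms together, let
\[
 (\cW,L,L_h,\nu,C)\quad\mbox{stand for}\quad
 (\cH,A,A_h,\lambda,\Gamma)\quad\mbox{or}\quad(\cV,T,T_h,\mu,\Sigma).
\]
Our only convergence hypothesis is
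\begin{equation}\label{conv}
 \lim_{h\rightarrow0}\delta_\cW(L_h,L)=0.
\end{equation}
Beattie assumes (\ref{conv}) together with a pointwise approximation
property of $\cS_{1,h}$, which we do not need.

The Galerkin invariant subspace $\cU_h$ is the sum of the generalized
eigenspaces of $L_h$ for its eigenvalues inside $C$. This is the same
subspace as in \cite{Beattie}, where it is described as the range of a
spectral projection of $Q_hAQ_h$ or $P_hTP_h$. Indeed, those operators
extend $L_h$ by zero on a complement of $\cS_{1,h}$, and $0$ lies outside
$C$.

\section{The Distance to $\cU_h$}
\subsection{Basic estimates}
All norms in this section are those of $\cW$. Define
\[
 d_h(x)=\min_{v\in\cU_h}\|x-v\|\qquad(x\in\cS_{1,h}),
\]
the norm of the class of $x$ in the quotient space $\cS_{1,h}/\cU_h$.

\begin{lemma}\label{sep}
Under (\ref{conv}) there are $h_0,K>0$ such that
\[
 d_h(x)\leq K\,d_h\big((L_h-\nu)x\big)
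 \qquad\mbox{for all $h<h_0$ and $x\in\cS_{1,h}$.}
\]
\end{lemma}
{\sc Proof:} The operators $(L-z)^{-1}$ and $L(L-z)^{-1}=I+z(L-z)^{-1}$ are
uniformly bounded on the compact set $C\subset\rho(L)$. So for some $k>0$,
\[
 \|y\|+\|Ly\|\leq k\|(L-z)y\|\qquad(y\in Dom(L),\ z\in C).
\]
Put $b=1+k\max_{z\in C}(1+|z|)$. For $x\in\cS_{1,h}$ the triangle
inequality gives
\[
 \|x\|+\|L_hx\|\leq k\|(L_h-z)x\|+b\,\big(\|x-y\|+\|L_hx-Ly\|\big).
\]
Choose $h_0$ so that $b\,\delta_\cW(L_h,L)\leq\frac12$ for $h<h_0$. The
infimum over $y$ of the last term is then at most half the left side.
Hence, with $K=2k$,
\begin{equation}\label{stab}
 \|x\|\leq K\|(L_h-z)x\|\qquad(x\in\cS_{1,h},\ z\in C).
\end{equation}
In particular, for $z\in C$ the map $L_h-z$ is injective, and so it maps
$\cU_h$ onto itself. Minimizing both sides of (\ref{stab}) over a coset
$x+\cU_h$ therefore gives
\begin{equation}\label{quot}
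 d_h(x)\leq K\,d_h\big((L_h-z)x\big)\qquad(z\in C).
\end{equation}

Let $\hat L_h$ be the map induced by $L_h$ on $\cS_{1,h}/\cU_h$. Its
eigenvalues are those of $L_h$ outside $C$. Thus $(\hat L_h-z)^{-1}$ is a
rational matrix function of $z$ with no pole on or inside $C$, and by
(\ref{quot}) its norm is at most $K$ on $C$. The maximum modulus principle,
applied to $f((\hat L_h-z)^{-1}\xi)$ for each unit vector $\xi$ and unit
linear functional $f$, gives $\|(\hat L_h-\nu)^{-1}\|\leq K$. This is the
assertion. $\quad\blacksquare$

\begin{theorem}\label{basic}
Assume (\ref{conv}), let $h<h_0$, and put $N=(L-\nu)|_\cU$. For any linear
map $J:\cU\rightarrow\cS_{1,h}$, with defect $R=(JL-L_hJ)|_\cU$, and any
$u\in\cU$,
\[
 d_h(Ju)\leq\sum_{j=0}^{r-1}K^{j+1}\|RN^ju\|\leq c_0\,\|R\|\,\|u\|.
\]
The constant $c_0=\sum_{j=0}^{r-1}K^{j+1}\|N^j\|$ does not depend on $h$,
$J$, or $u$.
\end{theorem}
{\sc Proof:} Since $(L_h-\nu)Ju=JNu-Ru$, Lemma \ref{sep} gives
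\[
 d_h(Ju)\leq K\|Ru\|+K\,d_h(JNu).
\]
Apply this to $u,Nu,\dots,N^{r-1}u$ in turn, and use $N^r=0$.
$\quad\blacksquare$

\subsection{Interpretation and earlier work}
Inequality (\ref{stab}) cannot hold uniformly at $z=\nu$ when Galerkin
eigenvalues converge to $\nu$. Passing to the quotient removes exactly
those eigenvalues, and it leaves the constant unchanged. That is why no
complementary subspace has to be chosen and no projection has to be
bounded.

Beattie \cite{Beattie} works on the complementary invariant subspace. He
derives a Sylvester equation for a difference of spectral projections, and
estimates its solution by a pseudospectral lower bound on $sep$, obtained
from Rosenblum's integral formula \cite{Rosenblum}. He also uses the
convergence theorems of \cite{DNR,DLR}, Kato's identity for the norms of
complementary projections, and a uniform bound on the discrete spectral
projections. A second Sylvester equation is introduced for unbounded $A$ in
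$\cH$. Of these ingredients only the stability estimate (\ref{stab})
remains. It is due to Descloux, Nassif, and Rappaz \cite{DNR} and Descloux,
Luskin, and Rappaz \cite{DLR}, and was proved in full above.

The nearest alternative is to adapt the method of Osborn \cite{Osborn} (see
also \cite{Chat}, and \cite{GP,Shukla} for recent work in that framework).
There one proves (\ref{stab}), represents the exact and discrete spectral
projections by Dunford integrals, and integrates a resolvent identity. That
route is also brief. The saving over it lies in the tools rather than the
length: after (\ref{stab}), the present proof needs no functional calculus,
only linear algebra and the maximum principle for a rational function.

The individual ideas have precedents. Bounds in terms of a defect
$JL-L_hJ$, and arguments along Jordan chains, are familiar from the theory
of discrete convergence; see Vainikko \cite{Vainikko}. Deflating the Ritz
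vectors and inverting what remains is the idea of Saad's theorem
\cite{Saad} and of its non-Hermitian extension by Stewart \cite{Stewart}.
The conclusion of Lemma \ref{sep} is a form of the uniform separation
condition that Jia and Stewart \cite{JS} take as a hypothesis. The maximum
principle for resolvents is the usual way to show that a bounded component
of a pseudospectrum meets the spectrum \cite{TE}. What we add is its use on
the deflated operator, which turns (\ref{conv}) directly into uniform
separation.

\section{Estimates in $\cH$ and in $\cV$}
\subsection{Basic results}
Let $\Pi_h^\cH$ and $\Pi_h^\cV$ be the orthogonal projections onto
$\cS_{1,h}$ in $\cH$ and in $\cV$. The three factors used in \cite{Beattie}
are
\begin{gather*}
 \varepsilon_\cH(h)=\sup_u
  \frac{\|Q_hA(I-Q_h)u\|_\cH}{\|(I-\Pi_h^\cH)u\|_\cH},\qquad
 \varepsilon_\cV(h)=\sup_u
  \frac{\|P_hT(I-P_h)u\|_\cV}{\|(I-\Pi_h^\cV)u\|_\cV},\\
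 \epso_\cH(h)=\sup_u
  \frac{\|(P_h-Q_h)u\|_\cH}{\|(I-\Pi_h^\cH)u\|_\cH}.
\end{gather*}
The suprema are over $u\in\cU\setminus\cS_{1,h}$, an empty supremum being
$0$. All three numerators vanish on $\cU\cap\cS_{1,h}$. So for every
$u\in\cU$, each numerator is at most
\begin{equation}\label{num}
 \varepsilon(h)\,\delta_\cW(\cU,\cS_{1,h})\,\|u\|_\cW,
\end{equation}
with the corresponding factor $\varepsilon(h)$ and space $\cW$.

\begin{theorem}[Beattie \cite{Beattie}]\label{main}
Let $A$ be bounded or unbounded. In each case below there are $h_0,c>0$
such that, for all $h<h_0$ and $u\in\cU$, some $u_h\in\cU_h$ satisfies the
stated bound.
\begin{enumerate}
\item[(a)] If $\delta_\cH(A_h,A)\rightarrow0$, then
\[
 \|u_h-Q_hu\|_\cH\leq
 c\,\varepsilon_\cH(h)\,\delta_\cH(\cU,\cS_{1,h})\,\|u\|_\cH.
\]
\item[(b)] If $\delta_\cV(T_h,T)\rightarrow0$, then
\[
 \|u_h-P_hu\|_\cV\leq
 c\,\varepsilon_\cV(h)\,\delta_\cV(\cU,\cS_{1,h})\,\|u\|_\cV.
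\]
\item[(c)] If $\delta_\cH(A_h,A)\rightarrow0$, then
\[
 \|u_h-Q_hu\|_\cH\leq
 c\,\epso_\cH(h)\,\delta_\cH(\cU,\cS_{1,h})\,\|u\|_\cH.
\]
\end{enumerate}
\end{theorem}
{\sc Proof:} Let $u_h$ be the point of $\cU_h$ nearest to $Q_hu$ in (a) and
(c), and nearest to $P_hu$ in (b). Apply Theorem \ref{basic} with the
following choices; the last entry comes from (\ref{AP}).
\[
\begin{array}{c|ccc|l}
 & \cW & L & J & R=JL-L_hJ\\ \hline
 \mbox{(a)} & \cH & A & Q_h & Q_hA(I-Q_h)\\
 \mbox{(b)} & \cV & T & P_h & P_hT(I-P_h)\\
 \mbox{(c)} & \cH & A & P_h & (P_h-Q_h)A
\end{array}
\]
By (\ref{num}), parts (a) and (b) hold with $c=c_0$. For (c), since
$A\,\cU\subset\cU$,
\begin{align*}
 d_h(Q_hu)&\leq\|(P_h-Q_h)u\|_\cH+d_h(P_hu)\\
 &\leq\big(1+c_0\|A|_\cU\|_\cH\big)\,\epso_\cH(h)\,
   \delta_\cH(\cU,\cS_{1,h})\,\|u\|_\cH.\quad\blacksquare
\end{align*}

Parts (a), (b), and (c) contain Theorems 4.1, 5.1, and 6.1 of
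\cite{Beattie}, respectively. The normalization $\|u\|=1$, which
homogeneity requires, is implicit there. Part (a) was given there for
bounded $A$.

\subsection{Related estimates}
\begin{corollary}
Suppose that $\cS_{1,h}=\cS_{2,h}$ and $\delta_\cH(A_h,A)\rightarrow0$. Let
$\varepsilon(h)$ be either $\varepsilon_\cH(h)$ or $\epso_\cH(h)$. Then for
$h<h_0$,
\[
 \delta_\cH(\cU,\cS_{1,h})\leq\delta_\cH(\cU,\cU_h)
 \leq\sqrt{1+c^2\varepsilon(h)^2}\;\delta_\cH(\cU,\cS_{1,h}).
\]
\end{corollary}
{\sc Proof:} The lower bound holds because $\cU_h\subset\cS_{1,h}$. Here
$Q_h=\Pi_h^\cH$, so
$\|u-u_h\|_\cH^2=\|u-Q_hu\|_\cH^2+\|Q_hu-u_h\|_\cH^2$, and Theorem
\ref{main} gives the upper bound. $\quad\blacksquare$

\medskip
This recovers Corollary 4.2 of \cite{Beattie}, with the factor
$1+c\,\varepsilon(h)$ replaced by a square root as in Saad's theorem
\cite{Saad}. For selfadjoint problems see also Knyazev \cite{Kny}.

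The proofs in \cite{Beattie} select the particular vector $E_hu$, where
$E_h$ is the spectral projection onto $\cU_h$. That vector satisfies the
same estimates. In (a) and (c), $E_h=E_hQ_h$ gives
\[
 Q_hu-E_hu=(I-E_h)(Q_hu-u_h).
\]
By (\ref{stab}), the integral defining $E_h$ has norm at most $sK$ on
$\cS_{1,h}$, where $s$ is the radius of $C$. It therefore suffices to
multiply $c$ by $1+sK$. The same holds in (b), with $P_h$ in place of $Q_h$.

\end{document}
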